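\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[The limit shape of the leaky sandpile]{The limit shape of the leaky sandpile from Stirling's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alevy and Mkrtchyan proved that the region toppled by $n$ chips in the leaky abelian sandpile on $\Z^2$ agrees, up to a bounded distance, with an explicit convex shape dilated by $\log n-\frac12\log\log n$. We give a short and self-contained proof. In diagonal coordinates, and after an exponential change of weights, the killed random walk that governs the model becomes a pair of independent biased walks on $\Z$. The only asymptotic result we then need is Stirling's formula.

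The same representation gives a circular limit shape whenever the leakiness $t_n$ tends to $0$ and $nt_n\to\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the \emph{Abelian Sandpile Model} of Bak, Tang and Wiesenfeld \cite{BTW}, a site of $\Z^2$ holding four or more chips \emph{topples} by passing one chip to each of its neighbors. A pile of $n$ chips at the origin spreads to a distance of order $\sqrt n$ \cite{LP}, and the rescaled final configuration converges \cite{PS}, but the limit is hard to describe.

The shape becomes explicit when chips are lost at each toppling. Fix a real number $d>1$. In the uniform \emph{Leaky Abelian Sandpile Model} (Leaky-ASM) of \cite{AM}, heights are non-negative real numbers. A site of height at least $4d$ may topple, which lowers its height by $4d$ and raises the height of each of its four neighbors by $1$. The number $d-1$ is the \emph{leakiness}. We start with $n$ chips at the origin and topple sites one at a time, in any order, for as long as possible. The process ends because each toppling destroys mass $4(d-1)$. Let $D_{n,d}$ be the set of sites that topple, and let $\partial D_{n,d}$ consist of the sites of $D_{n,d}$ with a neighbor outside $D_{n,d}$.

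The limit shape is described by the Laurent polynomial
\[
P(z,w)=\frac{4d-z-z^{-1}-w-w^{-1}}{4(d-1)}.
\]
Its \emph{amoeba} is the set of points $(\log|z|,\log|w|)$ with $z,w$ nonzero complex numbers and $P(z,w)=0$. Its \emph{gaseous phase} is the bounded component of the complement of the amoeba.\footnote{There is at most one such component, since the Newton polygon of $P$ has one interior lattice point \cite{FPT}.} The \emph{dual} of a smooth plane curve is the set of $y\in\R^2$ for which the line $\{\theta:\theta\cdot y=1\}$ is tangent to the curve. Our main purpose is to give a simple proof of the following theorem of Alevy and Mkrtchyan.

\begin{thm}[{\cite[Theorem 1.1]{AM}}]\label{thm:main}
Fix $d>1$, put $r=\log n-\frac12\log\log n$, and let $\Gamma$ be the dual of the boundary of the gaseous phase of $P$. For all large $n$, the Hausdorff distance between $\partial D_{n,d}$ and $r\Gamma$ is at most a constant depending only on $d$. In particular $r^{-1}\partial D_{n,d}\to\Gamma$ as $n\to\infty$.
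\end{thm}

\begin{remark}
We work with a real description of $\Gamma$. Let
\begin{equation}\label{eq:norm}
K=\{\theta\in\R^2:\cosh\theta_1+\cosh\theta_2\le 2d\},
\qquad N(x)=\max_{\theta\in K}\theta\cdot x.
\end{equation}
The set $K$ is a compact, convex, symmetric neighborhood of $0$, so $N$ is a norm. We show that $\Gamma=\{N=1\}$, and that for some $h=h(d)$ and all large $n$,
\begin{equation}\label{eq:sandwich}
\{x\in\Z^2:N(x)\le r-h\}\subset D_{n,d}\subset\{x\in\Z^2:N(x)<r+h\}.
\end{equation}
\end{remark}

With little extra work the method also applies when the leakiness vanishes.

\begin{thm}\label{thm:vanish}
Let $d=d_n=1+t_n$, where $t_n\to0$ and $nt_n\to\infty$. For all large $n$ the inclusions \eqref{eq:sandwich} hold with $r=\log(nt_n)-\frac12\log\log(nt_n)$ and an absolute constant $h$. Moreover, $\partial D_{n,d_n}$ scaled down by $\log(nt_n)/\sqrt{t_n}$ converges in Hausdorff distance to the circle of radius $\frac12$ about the origin.
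\end{thm}

For $t_n=n^{-o(1)}$ the convergence is part of \cite[Theorem 1.4]{AM}. For $t_n=n^{\gamma-1}$ with $0<\gamma<1$, that theorem confines the boundary between two circles whose radii have limiting ratio $\gamma$. Theorem~\ref{thm:vanish} shows that the inner circle is the limit.

Following \cite{AM}, we compare $D_{n,d}$ with level sets of the Green function $G$ of a killed random walk. The comparison takes a few lines, and the substance of Theorem~\ref{thm:main} is the next estimate. Here $f\asymp g$ means that $f/g$ lies between two positive constants.

\begin{prop}\label{prop:green}
Let $\varphi(s)=(1+s)^{-1/2}e^{-s}$. Then $G(x)\asymp\varphi(N(x))$ for $x\in\Z^2$, with constants depending only on $d$.
\end{prop}

This estimate is known, even with an exact prefactor, and the earlier proofs of the shape theorem go through such exact asymptotics. In \cite{AM} they are found by steepest descent, which requires locating critical points and steering a contour past branch cuts. Ballu, Boutillier, Mkrtchyan and Raschel \cite{BBMR} treat much more general toppling rules. They remove the killing by an exponential tilt and then quote the theorem of Ney and Spitzer \cite{NS} and its extensions. That theorem rests on a multidimensional local limit theorem with error bounds uniform in the tilt. On isoradial graphs, Ballu \cite{Ba} uses the saddle point analysis of an integral of elliptic functions from \cite{BdTR}. The asymptotics of $G$, including regimes of vanishing killing, have also been derived by Michta and Slade \cite{MS} from those of Bessel functions, and by Liu and Slade \cite{LS} by Fourier analysis.

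Our argument is closest to \cite{NS,BBMR} and uses the same tilt; see also \cite{LS} for the variational formula \eqref{eq:norm}. We combine the tilt with the classical fact that the two diagonal coordinates of simple random walk on $\Z^2$ are independent. The point of this paper is that the two coordinates can then be given separate tasks. One has a drift, so it spends a bounded expected time at its target. The other is at its own target with probability $O(|x|^{-1/2})$ at any such time. This bounds the whole series for $G$ in one line, with no tail estimates or error terms. The matching lower bound comes from keeping about $|x|^{1/2}$ terms of the series. No complex analysis, Fourier analysis or special functions are needed, and no result on sandpiles or Green functions is assumed.

\subsection{Outline}
Section~\ref{sec:walk} writes $G$ in diagonal coordinates, and Section~\ref{sec:sandpile} compares it with the sandpile. Proposition~\ref{prop:green} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:shape}. Section~\ref{sec:vanish} proves Theorem~\ref{thm:vanish} and is not needed for Theorem~\ref{thm:main}. The identity $\Gamma=\{N=1\}$ is checked in Section~\ref{sec:amoeba}, which is independent of the other sections.

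\section{The Killed Random Walk in Diagonal Coordinates}\label{sec:walk}

In this section we express the Green function through walks on $\Z$. Let $S_k$ be simple random walk on $\Z^2$ started at the origin, and define
\[
G(x)=\sum_{k\ge0}d^{-k}\,\mathbb P(S_k=x).
\]
This is the expected number of visits to $x$ if the walk is killed with probability $1-1/d$ before each step. It is positive and finite. Both $G$ and $N$ are unchanged when a coordinate of $x$ changes sign.

For $\alpha\in\R$ consider the walk on $\Z$, started at $0$, whose steps are $\pm1$ with probabilities $e^{\pm\alpha}/(2\cosh\alpha)$. Its mean step is $\tanh\alpha$. Let $p_k^\alpha(a)$ be the probability that it is at $a$ at time $k$.

\begin{lem}\label{lem:product}
Let $x\in\Z^2$, $a=x_1+x_2$ and $b=x_1-x_2$. If $\cosh\alpha\cosh\beta=d$, then
\[
e^{\alpha a+\beta b}\,G(x)=\sum_{k\ge0}p_k^\alpha(a)\,p_k^\beta(b).
\]
\end{lem}

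\begin{proof}
The map $x\mapsto(a,b)$ sends the four steps of $S_k$ to the four vectors $(\pm1,\pm1)$. The two signs are independent and uniform, so $\mathbb P(S_k=x)=p_k^0(a)p_k^0(b)$. For the walk with parameter $\alpha$, each $k$-step path from $0$ to $a$ has probability $e^{\alpha a}(2\cosh\alpha)^{-k}$. Hence $p_k^\alpha(a)=e^{\alpha a}(\cosh\alpha)^{-k}p_k^0(a)$, and
\[
p_k^\alpha(a)\,p_k^\beta(b)=e^{\alpha a+\beta b}\,d^{-k}\,\mathbb P(S_k=x).\qedhere
\]
\end{proof}

\section{Comparing the Sandpile with the Green Function}\label{sec:sandpile}

In this section we prove the comparison of \cite[Section 3]{AM}, by a condensed form of the argument given there. Let $u(x)$ be the number of times $x$ topples, so that $D_{n,d}=\{u\ge1\}$.

\begin{lem}\label{lem:odometer}
For every $x\in\Z^2$,
\begin{equation}\label{eq:odometer}
nG(x)-\frac{4d^2}{d-1}\le 4d\,u(x)\le nG(x).
\end{equation}
In particular, $x\in D_{n,d}$ if $nG(x)>4d^2/(d-1)$, and $x\notin D_{n,d}$ if $nG(x)<4d$.
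\end{lem}

\begin{proof}
Let $M$ be the operator that averages a function over the four neighbors of a site, so that $G=\sum_k d^{-k}M^k\delta_0$. Counting gains and losses at each site shows that the final configuration is $f=n\delta_0+4Mu-4du$. Thus $4d(I-M/d)u=n\delta_0-f$. The function $u$ is bounded and $M$ has norm $1$ on bounded functions, so we may invert $I-M/d$ by a geometric series:
\[
4d\,u=nG-\sum_{k\ge0}d^{-k}M^kf.
\]
Since $0\le f\le4d$, the last sum lies between $0$ and $4d^2/(d-1)$.
\end{proof}

\section{The Limit Shape for Fixed Leakiness}\label{sec:shape}

\subsection{Three Bounds for a Biased Walk}
The following facts are standard (see \cite{Fe}), and we include their proofs.

\begin{lem}\label{lem:binomial}
For each $A>0$ there are $c,C,k_0>0$ such that the following hold for all $|\alpha|\le A$ and $a\in\Z$.
\begin{enumerate}
\item $p_k^\alpha(a)\le Ck^{-1/2}$ for all $k\ge1$.
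\item $p_k^\alpha(a)\ge ck^{-1/2}$ if $k\ge k_0$, $k\equiv a\pmod2$ and $|a-k\tanh\alpha|\le\sqrt k$.
\item $\sum_{k\ge0}p_k^\alpha(a)\le1/\tanh\alpha$ if $\alpha>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=(1+\tanh\alpha)/2$, which is bounded away from $0$ and $1$. Let $j$ be an integer with $|j-k\rho|\le\sqrt k$. If $k\ge k_0$ with $k_0$ large, then $\sigma=j/k$ is also bounded away from $0$ and $1$, and Stirling's formula gives
\[
p_k^\alpha(2j-k)=\binom kj\rho^j(1-\rho)^{k-j}\asymp k^{-1/2}e^{-kH},
\]
where $H=\sigma\log\frac\sigma\rho+(1-\sigma)\log\frac{1-\sigma}{1-\rho}$. The inequalities $1-1/y\le\log y\le y-1$ yield
\[
0\le kH\le\frac{k(\sigma-\rho)^2}{\rho(1-\rho)}\le\frac1{\rho(1-\rho)}.
\]
So $p_k^\alpha(2j-k)\asymp k^{-1/2}$ for all such $j$. Taking $j=(k+a)/2$ proves (2). Taking $j=\lfloor(k+1)\rho\rfloor$, where the binomial probability is largest, proves (1) for $k\ge k_0$. Increasing $C$ covers the smaller $k$.

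For (3), restart the walk at its first visit to $a$. The expected number of visits to $a$ is then seen to be at most the expected number of visits to $0$, which is
\[
\sum_{m\ge0}\binom{2m}m(2\cosh\alpha)^{-2m}
=\bigl(1-(\cosh\alpha)^{-2}\bigr)^{-1/2}=\frac1{\tanh\alpha}.\qedhere
\]
\end{proof}

\subsection{The Size of the Green Function}\label{subsec:green}
Let $x\in\Z^2\setminus\{0\}$ have $x_1,x_2\ge0$, and put $a=x_1+x_2$ and $b=x_1-x_2$. Then $a\ge|b|$ and $a\equiv b\pmod 2$. We choose $\alpha$ and $\beta$ so that the means of the two walks reach $a$ and $b$ at the same time.

The substitution $\theta=(\alpha+\beta,\alpha-\beta)$ turns \eqref{eq:norm} into
\[
N(x)=\max\{\alpha a+\beta b:\ \log\cosh\alpha+\log\cosh\beta\le\log d\}.
\]
Fix a maximizer $(\alpha,\beta)$. It lies on the boundary $\cosh\alpha\cosh\beta=d$, and $(a,b)$ is a positive multiple of the outer normal there. Thus
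\begin{equation}\label{eq:drift}
a=T\tanh\alpha,\qquad b=T\tanh\beta
\end{equation}
for some $T>0$. Since $a\ge|b|$ we have $\alpha\ge|\beta|$, and therefore
\begin{equation}\label{eq:alpha}
\sqrt d\le\cosh\alpha\le d.
\end{equation}
Finally, $p_k^\alpha(a)=0$ for $k<a$, so Lemma~\ref{lem:product} reads
\begin{equation}\label{eq:key}
e^{N(x)}G(x)=\sum_{k\ge a}p_k^\alpha(a)\,p_k^\beta(b).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
By symmetry we may take $x$ as above. Since $G>0$, finitely many sites affect only the constants, so we may also take $a$ large. By \eqref{eq:alpha}, Lemma~\ref{lem:binomial} applies to $\alpha$ and $\beta$ with constants depending only on $d$, and $\tanh\alpha\asymp1$. Hence $T\asymp a=\|x\|_1\asymp N(x)$, and it suffices to show that the sum in \eqref{eq:key} is of order $a^{-1/2}$.

Parts (1) and (3) of Lemma~\ref{lem:binomial} give the upper bound:
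\[
\sum_{k\ge a}p_k^\alpha(a)\,p_k^\beta(b)\le\frac C{\sqrt a}\sum_{k\ge a}p_k^\alpha(a)\le\frac C{\sqrt a\,\tanh\alpha}.
\]

For the lower bound, keep the terms with $T\le k\le T+\sqrt T$ and $k\equiv a\pmod2$. There are at least $\frac12\sqrt T-1$ of them. By \eqref{eq:drift}, both $|a-k\tanh\alpha|$ and $|b-k\tanh\beta|$ are at most $k-T\le\sqrt k$. By part (2), each term is at least $c^2/k\ge c^2/(2T)$. Their sum is therefore at least a constant times $T^{-1/2}\asymp a^{-1/2}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The choice of $r$ gives
\[
n\varphi(r)=\sqrt{\frac{\log n}{1+r}}\longrightarrow1 .
\]
Since $e^s\varphi(s)$ is decreasing, for $h,s\ge0$ we have
\begin{equation}\label{eq:phi}
\varphi(s)\ge e^h\varphi(r)\ \text{ if }s\le r-h,
\qquad
\varphi(s)\le e^{-h}\varphi(r)\ \text{ if }s\ge r+h.
\end{equation}
By Proposition~\ref{prop:green} we can therefore choose $h=h(d)$ so that, for large $n$, we have $nG(x)>4d^2/(d-1)$ when $N(x)\le r-h$, and $nG(x)<4d$ when $N(x)\ge r+h$. Lemma~\ref{lem:odometer} now gives \eqref{eq:sandwich}.

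It remains to pass to boundaries. By Lemma~\ref{lem:amoeba} below, $\Gamma=\{N=1\}$. Measure distances with $N$ and let $\ell=N(1,0)=N(0,1)$. If $x\in\partial D_{n,d}$, then $|N(x)-r|\le h+\ell$ by \eqref{eq:sandwich}, so $x$ is within $h+\ell$ of $rx/N(x)\in r\Gamma$. Conversely, let $y\in\Gamma$, and choose sites $x^\pm$ within $\ell$ of the points $(r\pm(h+\ell))y$. By \eqref{eq:sandwich}, $x^-\in D_{n,d}$ and $x^+\notin D_{n,d}$. A shortest lattice path from $x^-$ to $x^+$ thus contains a site of $\partial D_{n,d}$. Its endpoints are within $h+2\ell$ of $ry$, so the whole path is within a bounded distance of $ry$.
\end{proof}

\section{The Limit Shape for Vanishing Leakiness}\label{sec:vanish}

In this section we prove Theorem~\ref{thm:vanish}. Throughout, $d=1+t$ with $t$ sufficiently small, and all constants are absolute. The power series of $\cosh$ shows that $|\theta|^2=4t+O(t^2)$ on $\partial K$. Hence, uniformly in $x$,
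\begin{equation}\label{eq:round}
N(x)=2\sqrt t\,|x|\,(1+O(t)),
\end{equation}
where $|x|$ is the Euclidean norm. We first make Proposition~\ref{prop:green} uniform in $t$. Sharper asymptotics in this regime can be found in \cite{AM,MS,LS}.

\begin{lem}\label{lem:uniform}
There are $c_1,C_1>0$ such that $G(x)\ge c_1\varphi(N(x))$ for all $x\in\Z^2$, and $G(x)\le C_1\varphi(N(x))$ whenever $N(x)\ge1$.
\end{lem}

\begin{proof}
As $G(0)\ge1$, we may take $x$ as in Section~\ref{subsec:green} and use the notation there. Put $v=\tanh\alpha$. Then $v\asymp\sqrt t$ by \eqref{eq:alpha}, so $v^2T=va\asymp N(x)$ by \eqref{eq:round}. Lemma~\ref{lem:binomial} applies with $A=1$.

The ballot theorem \cite[Chapter III]{Fe} states that, among the $k$-step paths from $0$ to $a\ge1$, the proportion that first reach $a$ at time $k$ is $a/k$. These paths are equally likely, so $\sum_{k\ge a}\frac ak\,p_k^\alpha(a)\le1$. By \eqref{eq:key}, Lemma~\ref{lem:binomial} and the Cauchy--Schwarz inequality,
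\[
e^{N(x)}G(x)\le C\sum_{k\ge a}\frac{p_k^\alpha(a)}{\sqrt k}
\le C\Bigl(\sum_{k\ge a}p_k^\alpha(a)\Bigr)^{\frac12}\Bigl(\sum_{k\ge a}\frac{p_k^\alpha(a)}k\Bigr)^{\frac12}
\le\frac C{\sqrt{va}}.
\]
This proves the upper bound.

For the lower bound let $L=v^{-2}\sqrt{1+va}$, which is large when $t$ is small. Note that $v^2L^2=T+v^{-2}\le T+L$. Keep the terms of \eqref{eq:key} with $k=T+\lambda L$, where $\frac12\le\lambda\le1$ and $k\equiv a\pmod2$. There are at least $L/8$ of them. Each has $k\ge k_0$ and
\[
v^2(k-T)^2\le\lambda^2(T+L)\le k.
\]
Since $|\tanh\beta|\le v$, equation \eqref{eq:drift} shows that Lemma~\ref{lem:binomial}(2) applies to both factors. As $k\le T+L\le2v^{-2}(1+va)$, we get
\[
e^{N(x)}G(x)\ge\frac L8\cdot\frac{c^2v^2}{2(1+va)}=\frac{c^2}{16\sqrt{1+va}}.\qedhere
\]
\end{proof}

The two thresholds in Lemma~\ref{lem:odometer} differ by a factor of order $1/t$, which accounts for the two circles in \cite{AM}. The next lemma removes this factor. Its proof is the least action argument of Fey, Levine and Peres \cite{FLP}, applied inside a square.

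\begin{lem}\label{lem:growth}
Let $R\ge1$ be an integer, and let $y\in D_{n,d}$ satisfy $\|y\|_\infty\ge R$. Then $u(x)>R(R-1)/2$ for some site $x$ with $\|x-y\|_\infty=R$.
\end{lem}

\begin{proof}
The function $q(x)=\frac12\sum_{i=1}^2(x_i-y_i)(x_i-y_i+1)$ takes non-negative integer values, and its sum over the neighbors of $x$ is $4q(x)+2$. Also $q(x)\ge R(R-1)/2$ when $\|x-y\|_\infty=R$. So if the lemma fails, then $u\le q$ at all these sites.

Since $u(y)>0=q(y)$, there is a first moment at which some site $x$ with $\|x-y\|_\infty<R$ topples for the $(q(x)+1)$-st time. Just before that moment, $x$ has toppled $q(x)$ times and each neighbor $x'$ has toppled at most $q(x')$ times. As $x\ne0$, its height is at most $4q(x)+2-4dq(x)\le2$. So $x$ cannot topple, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Write $t=t_n$. The choice of $r$ now gives $nt\,\varphi(r)\to1$, so $1/(2t)\le n\varphi(r)\le2/t$ for large $n$. Let $h>3$ be a large absolute constant.

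If $N(x)\le r-h$, then Lemma~\ref{lem:uniform} and \eqref{eq:phi} give $nG(x)\ge c_1e^h/(2t)>4d^2/t$. Hence $x\in D_{n,d}$ by Lemma~\ref{lem:odometer}.

Now let $y$ be a site with $N(y)\ge r+h$, and put $R=\lceil t^{-1/2}\rceil$. By \eqref{eq:round}, $\|x-y\|_\infty\le R$ implies $N(x-y)\le3$, and so $N(x)\ge r+h-3$. In particular $\|y\|_\infty>R$. For all such $x$, the bound \eqref{eq:odometer}, Lemma~\ref{lem:uniform} and \eqref{eq:phi} give
\[
u(x)\le nG(x)\le\frac{2C_1e^{3-h}}t\le\frac1{4t}\le\frac{R(R-1)}2.
\]
By Lemma~\ref{lem:growth}, $y\notin D_{n,d}$. This proves \eqref{eq:sandwich}.

The last paragraph of the proof of Theorem~\ref{thm:main} now bounds the Hausdorff distance between $\partial D_{n,d}$ and $\{N=r\}$, measured with $N$. By \eqref{eq:round} the bound is an absolute constant. Since $r\sim\log(nt)\to\infty$, the convergence to the circle of radius $\frac12$ follows from \eqref{eq:round}.
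\end{proof}

\section{The Limit Curve and the Amoeba}\label{sec:amoeba}

In this section we match the two descriptions of the limit curve.

\begin{lem}\label{lem:amoeba}
The gaseous phase of $P$ is the interior of $K$, and $\Gamma=\{N=1\}$.
\end{lem}

\begin{proof}
Let $F(\theta)=\cosh\theta_1+\cosh\theta_2$. Its gradient vanishes only at $0$, so $\partial K=\{F=2d\}$ is a smooth convex curve with interior $U=\{F<2d\}$. If $P(z,w)=0$, then
\[
4d\le|z|+|z|^{-1}+|w|+|w|^{-1}=2F(\log|z|,\log|w|),
\]
so the amoeba does not meet $U$. The amoeba contains $\partial K$, because $P(e^{\theta_1},e^{\theta_2})=0$ for $\theta\in\partial K$. Hence $U$ is the bounded component of its complement.

The tangent lines of $\partial K$ are exactly the supporting lines of $K$. Since $0\in U$, the line $\{\theta:\theta\cdot y=1\}$ supports $K$ if and only if $\max_{\theta\in K}\theta\cdot y=1$, that is, $N(y)=1$.
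\end{proof}

\begin{remark}
The convention for dual curves in \cite{AM} differs from ours by a sign, which has no effect because $K=-K$. In the first octant, $\Gamma$ consists of the points $(1,m)/N(1,m)$ with $0\le m\le1$. Here $N(1,m)$ is the maximum of $\log z+m\log w$ over the positive solutions of $P(z,w)=0$. This is the parametrization in \cite[Remark 1.3]{AM}.
\end{remark}

\end{document}
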